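\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{TheoremA}{Theorem A}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\bom}{\overline\Omega}
\newcommand{\tm}{T_{max}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}

\begin{document}
\title{Finite-time blow-up and a critical mass in a tumor invasion model\\ with angiogenesis and taxis cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the taxis cascade of Surulescu and Winkler, in which tumor cells follow endothelial cells and these follow a growth factor released by the tumor. Planar solutions are known to be global when the release grows at most logarithmically. We prove that linear release can cause finite-time blow-up. For radial solutions with sensitivity $\chi/v$, $\chi$ large, and an initial environment close to the tumor-free state, the critical tumor mass is exactly $8\pi/\chi$. Below it all such solutions are global and bounded, and for every larger mass there are solutions which explode. Blow-up also occurs for a smooth sensitivity satisfying all hypotheses of the known existence theorem. The proofs rest on a new energy inequality for the fully parabolic cascade.
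\end{abstract}

\section{Introduction and model set up}
\subsection{Biological motivation and previous results}
In a taxis cascade one population climbs the gradient of a chemical, and a second population climbs the gradient of the first. Such systems were introduced for foragers and exploiters sharing a nutrient \cite{Tania}. Global solutions to that model are known in one dimension \cite{TW}, under smallness conditions \cite{Win19,WW}, with superlinear degradation \cite{Black}, in a radial setting with singular sensitivities \cite{Cao}, and for a parabolic-elliptic version with small nutrient supply \cite{CCJ}.

Surulescu and Winkler \cite{SW} derived a cascade with positive feedback. Tumor cells release vascular endothelial growth factor (VEGF), VEGF attracts endothelial cells (ECs), and ECs attract tumor cells. They proved global classical solvability in the plane for at most logarithmic VEGF production. Without production the EC--VEGF part is a chemotaxis-consumption system, whose solutions are global in every dimension \cite{SWY}. In the simulations of \cite{SW}, tumor cells accumulate more slowly than under direct taxis toward VEGF. This raises the question whether the intermediate population prevents chemotactic collapse.

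For direct taxis, collapse is well understood. In the fully parabolic Keller--Segel system on a disk, radial solutions of mass below $8\pi$ are bounded \cite{NSY}, while larger mass can blow up in finite time \cite{HV,MW,Miz}; see \cite{Win13} for higher dimensions. The known criteria for blow-up rely on the gradient structure of that system, and no such structure is known for cascades. To our knowledge, no singular solution has previously been found for a taxis cascade. We construct such solutions here and determine their critical mass.

\subsection{Model set up}
Let $u,v,w$ and $z$ denote the densities of tumor cells, ECs, tissue and VEGF. With a constant haptotactic coefficient $\xi\ge0$, the system analyzed in \cite{SW} reads
\begin{equation}\label{0}
\left\{\begin{array}{ll}
u_t=\Delta u-\na\cdot(uS(v)\na v)-\xi\na\cdot(u\na w), & x\in\Omega,\ t>0,\\
v_t=\Delta v-\na\cdot(v\na z), & x\in\Omega,\ t>0,\\
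w_t=-\psi(uw), & x\in\Omega,\ t>0,\\
z_t=\Delta z-vz+\phi(u), & x\in\Omega,\ t>0,\\
\partial_\nu u-\xi u\,\partial_\nu w=\partial_\nu v=\partial_\nu z=0, & x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(\cdot,0)=(u_0,v_0,w_0,z_0), & x\in\Omega.
\end{array}\right.
\end{equation}
We always assume that
\begin{equation}\label{psi}
\psi\in C^3([0,\infty))\ \text{is bounded},\qquad \psi(0)=0,\qquad 0\le s\psi'(s)\le C_\psi ,
\end{equation}
which covers the choice $\psi(s)=\beta s/(1+s)$ in the simulations of \cite{SW}. We shall use the following case of \cite[Theorem 2.1 and Lemma 2.2]{SW}.

\begin{TheoremA}
Let $\Omega\subset\R^2$ be smooth, bounded and convex. Let $S\in C^2([0,\infty))$ and $0\le\phi\in C^1([0,\infty))$ be such that $(1+s)S(s)$ and $s\phi'(s)$ are bounded. Suppose that the initial data are nonnegative, belong to $C^{2+\vartheta}(\bom)$ for some $\vartheta\in(0,1)$ and have vanishing normal derivatives, and that $u_0,v_0,z_0\not\equiv0$. Then \eqref{0} has a unique nonnegative solution in $(C^{2,1}(\bom\times[0,\infty)))^4$, and $u,v,z$ are positive for $t>0$.
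\end{TheoremA}

We consider linear production and the Weber--Fechner sensitivity,
\begin{equation}\label{choice}
\phi(u)=u,\qquad S(v)=\frac{\chi}{v},\qquad \chi>0 .
\end{equation}
For large $v$ this sensitivity decays at the rate allowed in Theorem A. Theorem \ref{T3} below shows that its singularity at $v=0$ is not the cause of blow-up.

\section{Critical mass and finite-time blow-up}
\subsection{Main results}
Let $\Omega=B_R\subset\R^2$, where $B_r$ is the disk of radius $r$ about the origin. We assume that, for some $\vartheta\in(0,1)$ and $r_0\in(0,R)$,
\begin{equation}\label{init}
\left\{\begin{array}{l}
u_0,v_0,w_0,z_0\in C^{2+\vartheta}(\bom)\ \text{are radial and have vanishing normal derivatives},\\
u_0>0,\quad v_0>0,\quad w_0\ge0,\quad 0\le z_0\not\equiv0\ \text{ in }\bom,\qquad w_0=0\ \text{ in }B_{r_0}.
\end{array}\right.
\end{equation}
Thus the tissue has already been degraded near the center. We also require the environment to be close, in a scale-invariant sense, to the tumor-free state $(v,z)=(\kappa,0)$:
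\begin{equation}\label{env}
\frac1{|\Omega|}\io v_0=\kappa,\qquad |x|\,|\na\ln v_0|\le\delta\ \text{ and }\ |x|\,|\na z_0|\le\delta\ \text{ in }\Omega,\qquad z_0\le\delta\ \text{ on }\partial\Omega .
\end{equation}
This does not restrict $u_0$, and it imposes no $L^\infty$ bound on $v_0$ or $z_0$. We write $\tm$ for the maximal existence time of the classical solution to \eqref{0}, \eqref{choice}.

\medskip\noindent{\bf Main results.}
\begin{Theorem}\label{T1}
For all $R>0$ and $\kappa>0$ there exists $\delta=\delta(R,\kappa)>0$ such that the following holds whenever $\chi\ge5/\delta$, $\xi\ge0$, $\psi$ satisfies \eqref{psi} and $w_0$ is as in \eqref{init}.
\begin{enumerate}
\item[(i)] If \eqref{init} and \eqref{env} hold and $\io u_0<8\pi/\chi$, then the solution of \eqref{0}, \eqref{choice} is global and bounded.
\item[(ii)] For each $m>8\pi/\chi$ and $\tau>0$ there are $u_0,v_0,z_0$ satisfying \eqref{init}, \eqref{env} and $\io u_0=m$ such that $\tm\le\tau$ and
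\begin{equation}\label{conc}
\limsup_{t\nearrow\tm}\int_{B_r}u(\cdot,t)\ge\frac{8\pi}{\chi}\qquad\text{for all }r\in(0,R).
\end{equation}
\end{enumerate}
\end{Theorem}

Blow-up is detected by the functional
\begin{equation}\label{F}
\F:=\io u\ln u-\chi\io uz-\xi\io uw+\frac\chi2\io|\na z|^2+\chi\io|\na(\ln v-z)|^2 .
\end{equation}
The next criterion shows that it is not confined to exceptional radial data.

\begin{Theorem}\label{T2}
In the setting of Theorem \ref{T1}, for each $\tau>0$ there is $\Lambda>0$ with the following property. If \eqref{init} and \eqref{env} hold, $\io u_0\le12\pi/\chi$ and $\F(0)\le-\Lambda$, then $\tm\le\tau$ and \eqref{conc} holds.
\end{Theorem}

Finally, Theorem A becomes false if linear production is admitted and all its other hypotheses are kept.

\begin{Theorem}\label{T3}
Let $R>0$ and $\xi\ge0$, and assume \eqref{psi}. There exist a positive $S\in C^\infty([0,\infty))$ with $(1+s)S(s)$ bounded, and data satisfying \eqref{init}, such that in the classical solution of \eqref{0} with $\phi(u)=u$ both $u$ and $v$ become unbounded in finite time.
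\end{Theorem}

\noindent{\bf Challenges and ideas.} Put
\[
h:=\ln v-z\qquad\text{and}\qquad P:=\ln u-\chi z-\xi w .
\]
Under \eqref{choice} the first two equations in \eqref{0} become
\begin{equation}\label{Ph}
u_t=\na\cdot\big(u\na(P-\chi h)\big),\qquad h_t=\Delta h+\na\ln v\cdot\na h-z_t .
\end{equation}
If the ECs adapted instantly, $h$ would be constant in space and the tumor cells would perform direct taxis. Since all diffusivities are equal, the lag $\na h$ is not a term of lower order. It adds the indefinite term $\chi\io u\na P\cdot\na h$ to the Keller--Segel energy identity.

The lag is driven by $z_t$, however, and the Keller--Segel energy dissipates $z_t$. Moreover, radial functions in the plane satisfy
\begin{equation}\label{rad}
|h_r(r)|=\frac1{2\pi r}\Big|\int_{B_r}\Delta h\Big|\le\frac1{\sqrt{4\pi}}\|\Delta h\|_{L^2(\Omega)} .
\end{equation}
With the last term of \eqref{F} included, this leads to a quadratic form which is negative definite for masses below $16\pi/\chi$, twice the critical mass (Lemma \ref{energy}).

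To control the nonlinearity in the equation for $h$, we show that $z$ and $\ln v$ oscillate little on every dyadic annulus, even while $u$ collapses (Lemma \ref{small}). Largeness of $\chi$ is used here, because it makes the relevant masses small. We then follow the strategy of \cite{Win13}, carried to the planar Keller--Segel system in \cite{MW}, of bounding $-\F$ sublinearly by the dissipation rate. In our case a Pohozaev-type identity gives a logarithmic bound (Lemma \ref{lower}).

\subsection{Local existence. Radial notation}
Truncation reduces the local theory to Theorem A.

\begin{Lemma}\label{loc}
Assume \eqref{init}. Then \eqref{0}, \eqref{choice} has a unique maximal solution in $(C^{2,1}(\bom\times[0,\tm)))^4$. It is radial, satisfies $u,v>0$, $z\ge0$ and $0\le w\le w_0$, and conserves $\io u$ and $\io v$. If $\tm<\infty$, then $u+1/v$ is unbounded.
\end{Lemma}
\begin{proof}
For large $j\in\mathbb N$ apply Theorem A with smooth $\phi_j$ and $S_j$ such that $\phi_j(s)=s$ for $s\le j$, $\phi_j$ is constant for $s\ge j+1$, and $S_j(s)=\chi/s$ for $s\ge1/j$. By local uniqueness, the $j$-th solution agrees with all later ones as long as $u<j$ and $v>1/j$. This gives the maximal solution and the extensibility criterion. Symmetry follows from uniqueness, and the other statements follow directly from \eqref{0}.
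\end{proof}

We write $r=|x|$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$, and we put
\[
m:=\io u_0,\qquad m_c:=\frac{8\pi}\chi,\qquad M(r,t):=\int_{B_r}u(\cdot,t),\qquad \bar f(r):=\frac1{\pi r^2}\int_{B_r}f .
\]
From now on we assume \eqref{init} and \eqref{env}, with $\delta\in(0,1)$ and $\chi\ge5/\delta$. Our estimates hold on intervals $(0,T)$, $T\le\tm$, such that for some $r_1\in(0,R]$
\begin{equation}\label{H}
M(r_1,t)\le\frac{12\pi}\chi\ \text{ for all }t\in(0,T),\qquad\text{and either }\ r_1=R\ \text{ or }\ T\le T_1:=\min\Big\{1,\frac{\delta^4r_1^2}{m^4}\Big\}.
\end{equation}
If $m\le12\pi/\chi$, this is true with $r_1=R$ and $T=\tm$. The second alternative serves to treat large masses.

\subsection{Scale-invariant bounds for $z$ and $v$}
In this subsection constants depend only on $R$ and $\kappa$. We use the norm
\[
\|g\|_X:=\sup_{0<\rho\le R}\|g\|_{L^2(B_\rho\setminus B_{\rho/2})},
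\]
in which $1/r$ is bounded. Let $e^{s\Delta}$ be the Neumann heat semigroup on $\Omega$. Let $e^{s\Delta_4}$ be the Dirichlet heat semigroup on the ball of radius $R$ in $\R^4$, so that $\Delta_4=\partial_r^2+\frac3r\partial_r$ on radial functions. With $n=2$ and $n=4$, respectively, their kernels satisfy
\begin{equation}\label{gauss}
|\na_xG(x,y,s)|\le Cs^{-\frac{n+1}2}e^{-c|x-y|^2/s}\qquad\text{for all }s>0 .
\end{equation}
For $s\le1$ this is classical \cite{LSU,Mora}, and for $s>1$ it follows from the exponential decay of $\na_xG$. The Dirichlet kernel is also dominated by the heat kernel of $\R^4$. Radial symmetry enters through the elementary bound
\begin{equation}\label{sphere}
\int_{\{|y|=r'\}}e^{-c|x-y|^2/s}\,dS_y\le C\min\{r',\sqrt s\}^{n-1}.
\end{equation}

\begin{Lemma}\label{heat2}
Let $f(s)$ be radial with $\|f(s)\|_1\le1$ for $s\in(0,t)$. Then
\[
\Big\|\int_0^t\na e^{s\Delta}f(s)\,ds\Big\|_X\le C .
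\]
If each $f(s)$ vanishes in $B_{r_1}$, then the right side can be replaced by $Cr_1^{-1/2}t^{1/4}$.
\end{Lemma}
\begin{proof}
The angular mean of $e^{-c|x-y|^2/s}$ is symmetric in $|x|$ and $|y|$. By \eqref{sphere} it is therefore at most $C\min\{1,\sqrt s/|x|,\sqrt s/|y|\}$. Hence \eqref{gauss} gives
\[
|\na e^{s\Delta}f(s)|(x)\le C\min\{s^{-3/2},s^{-1}|x|^{-1}\},\qquad \|\na e^{s\Delta}f(s)\|_1\le Cs^{-1/2}.
\]
The norm of $\na e^{s\Delta}f(s)$ in $L^2(B_\rho\setminus B_{\rho/2})$ is thus at most $C\min\{\rho s^{-3/2},\rho^{-1/2}s^{-3/4}\}$. The integral of this over $s>0$ is finite and independent of $\rho$. In the second case the pointwise bound is $C/(sr_1)$, so the norm in $L^2(\Omega)$ is at most $Cr_1^{-1/2}s^{-3/4}$.
\end{proof}

The equation for $\ln v$ contains terms of size $r^{-2}$, which are not integrable in the plane. As is customary for radial chemotaxis problems, we pass to disk averages, which solve an equation in four dimensions.

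\begin{Lemma}\label{heat4}
Let $f(s)$ be radial with $\|rf(s)\|_X\le1$ for $s\in(0,t)$. Then
\[
\int_0^t\Big(s^{-1/2}|e^{s\Delta_4}f(s)|+|\partial_re^{s\Delta_4}f(s)|\Big)(r)\,ds\le\frac Cr\qquad\text{for all }r\in(0,R).
\]
\end{Lemma}
\begin{proof}
By the kernel bounds, \eqref{sphere} and $|x-y|\ge\big||x|-|y|\big|$, the integrand is at most
\begin{equation}\label{maj}
Cs^{-5/2}\int_0^Re^{-c(r-r')^2/s}\min\{r',\sqrt s\}^3\,|f(r',s)|\,dr' .
\end{equation}
The hypothesis gives $\int_{\rho/2}^\rho f^2dr'\le C\rho^{-3}$ and $\int_{\rho/2}^\rho|f|\,dr'\le C/\rho$. Dyadic summation then yields $\int_0^R\min\{r',\sqrt s\}^3|f|\,dr'\le Cs$. So the region $|r'-r|\ge r/2$ contributes at most $Cs^{-3/2}e^{-cr^2/(4s)}$. By the Cauchy--Schwarz inequality, the remaining region contributes at most $Cs^{-5/2}r^{-3/2}\min\{r,\sqrt s\}^{7/2}$. Each of these expressions has integral $C/r$ over $s>0$.
\end{proof}

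Put $k:=\ln(\bar v/\kappa)$. We have $v=\bar v+\frac r2\bar v_r$ and $\bar v_t=\frac2r(v_r-vz_r)$. Therefore
\begin{equation}\label{k}
v=\kappa e^k\Big(1+\frac{rk_r}2\Big),\qquad k_t=\Delta_4k+k_r^2-(2+rk_r)\frac{z_r}r,\qquad k(R,t)=0 .
\end{equation}

\begin{Lemma}\label{small}
There is $C_1>0$ such that if $\delta$ is sufficiently small, depending only on $R$ and $\kappa$, then \eqref{H} implies
\begin{equation}\label{sm}
\|rk_r\|_\infty+\|\na z\|_X+\|z\|_1\le C_1\delta\le\tfrac18\qquad\text{on }(0,T).
\end{equation}
Consequently, on $(0,T)$,
\begin{equation}\label{pw}
\frac\kappa2\Big(\frac rR\Big)^{1/8}\le v\le2\kappa\Big(\frac Rr\Big)^{1/8},\qquad z\le C\ln\frac{eR}r,\qquad \|z\|_8+\|vz\|_8\le C .
\end{equation}
\end{Lemma}
\begin{proof}
Let $K(t)$ and $Z(t)$ be the suprema over $[0,t]$ of $\|rk_r\|_\infty$ and of $\|\na z\|_X+\|z\|_1$. Both are continuous. We have $|k|\le K\ln(R/r)$, and the oscillation of $z$ on each dyadic annulus is at most $CZ$. As long as $K\le\frac18$, it follows from \eqref{k} that
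\[
z\le CZ\ln\frac{eR}r,\qquad |v-\kappa|\le CK\Big(\frac Rr\Big)^{1/8}\ln\frac{eR}r,\qquad \|(v-\kappa)z\|_1\le CKZ .
\]
The same observations show that \eqref{sm} implies \eqref{pw}.

To estimate $Z$, write
\[
z(t)=e^{-\kappa t}e^{t\Delta}z_0+\int_0^te^{-\kappa s}e^{s\Delta}\big[u-(v-\kappa)z\big](t-s)\,ds .
\]
The function $p=r\partial_re^{t\Delta}z_0$ solves $p_t=p_{rr}-p_r/r$ and vanishes at $r=0$ and $r=R$, so $|p|\le\delta$. Also $\|z_0\|_1\le C\delta$. We split $u$ into its parts inside and outside $B_{r_1}$ and apply Lemma \ref{heat2}. By \eqref{H} the two parts contribute at most $C/\chi\le C\delta$ and $Cmr_1^{-1/2}T_1^{1/4}\le C\delta$, the second being absent if $r_1=R$. Thus $Z\le C(\delta+KZ)$.

To estimate $K$, note that \eqref{env} gives $\theta^\delta\le v_0(\theta r)/v_0(r)\le\theta^{-\delta}$ for $\theta\in(0,1)$. Hence $|v_0/\bar v_0-1|\le\delta/2$. For $k_0=k(\cdot,0)$ this yields
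\[
r|k_{0r}|\le\delta,\qquad |\Delta_4k_0|=\Big|\frac{2v_{0r}}{r\bar v_0}-k_{0r}^2\Big|\le\frac{C\delta}{r^2}.
\]
Lemma \ref{heat4}, applied to the Duhamel formula for $k-k_0$, gives $K\le C(\delta+K^2+Z)$.

Altogether $K+Z\le C\delta+C(K+Z)^2$ as long as $K\le\frac18$, and $K(0)+Z(0)\le C\delta$. For small $\delta$, continuity gives \eqref{sm}.
\end{proof}

\subsection{An energy inequality for the cascade}
The preceding bounds make the nonlinearity in \eqref{Ph} small in comparison with the dissipation.

\begin{Lemma}\label{nonlin}
If $\delta=\delta(R,\kappa)$ is sufficiently small and \eqref{H} holds, then
\[
\Big|\io\Delta h\,\na\ln v\cdot\na h\Big|\le\frac1{200}\io|\Delta h|^2\qquad\text{on }(0,T).
\]
\end{Lemma}
\begin{proof}
The function $q:=h_r$ vanishes at $r=0$ and $r=R$. Therefore
\begin{equation}\label{hess}
\|\Delta h\|_2^2=\|q_r\|_2^2+\|q/r\|_2^2 .
\end{equation}
On each annulus $A_j=B_{2^{-j}R}\setminus B_{2^{-j-1}R}$ we have $\sup_{A_j}q^2\le C\int_{A_j}(q_r^2+q^2/r^2)$. Summing over $j$ and using \eqref{sm}, we get
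\begin{equation}\label{qz}
\|qz_r\|_2\le C\delta\|\Delta h\|_2 .
\end{equation}
Since $(\ln v)_r=z_r+q$, it remains to estimate $\io q^2\Delta h=\frac{4\pi}3\int_0^Rq^3dr$. By \eqref{k} we have $q=k_r-z_r+\partial_r\ln(1+rk_r/2)$, so
\[
\int_0^Rq^3dr=\int_0^Rq^2k_r\,dr-\int_0^Rq^2z_r\,dr-2\int_0^Rqq_r\ln\Big(1+\frac{rk_r}2\Big)dr .
\]
By \eqref{sm}, \eqref{hess} and \eqref{qz}, each term is at most $C\delta\|\Delta h\|_2^2$ in modulus, with $C=C(R,\kappa)$.
\end{proof}

We now fix $\delta$. Unless stated otherwise, constants may from here on depend on $R,\kappa,\chi,\xi,\psi,w_0,r_0,r_1$ and an upper bound for $m$. They do not depend on $T$, or on $u_0,v_0,z_0$ in any other way. Define
\[
\D:=\io u|\na P|^2+\chi\io z_t^2+\chi\io|\Delta h|^2 .
\]

\begin{Lemma}\label{energy}
If \eqref{H} holds, then $\F'\le-\frac1{40}\D+C$ on $(0,T)$.
\end{Lemma}
\begin{proof}
Denote the three terms of $\D$ by $A^2$, $B^2$ and $H^2$, with $A,B,H\ge0$. From \eqref{Ph} and $u+\Delta z=z_t+vz$ we obtain
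\begin{align*}
\F'&=\io u_tP-\chi\io z_t(u+\Delta z)-\xi\io uw_t-2\chi\io h_t\Delta h\\
&=-A^2-B^2-2H^2+\chi\io u\na P\cdot\na h+2\chi\io z_t\Delta h\\
&\quad-2\chi\io\Delta h\,\na\ln v\cdot\na h-\chi\io vzz_t+\xi\io u\psi(uw).
\end{align*}
By Lemma \ref{nonlin}, \eqref{pw} and \eqref{psi}, the last line is at most $\frac2{100}\D+C$. By \eqref{rad} and \eqref{H},
\[
\chi\int_{B_{r_1}}u\na P\cdot\na h\le\sqrt{\frac{\chi M(r_1,t)}{4\pi}}\,AH\le\sqrt3\,AH\le\frac9{10}A^2+\frac56H^2 .
\]
Moreover,
\[
2\chi\io z_t\Delta h\le2BH\le\frac9{10}B^2+\frac{10}9H^2 .
\]
If $r_1<R$, then $|h|\le C$ on $(r_1,R)$ by \eqref{pw}. One-dimensional interpolation and \eqref{hess} give $\|h_r\|_{L^\infty((r_1,R))}\le\eta H+C(\eta)$ for each $\eta>0$. Hence
\[
\chi\int_{\Omega\setminus B_{r_1}}u\na P\cdot\na h\le\chi\sqrt m\,A\,\|h_r\|_{L^\infty((r_1,R))}\le\frac1{100}\D+C .
\]
The claim follows because $2-\frac56-\frac{10}9=\frac1{18}$ and $\frac1{18}-\frac3{100}>\frac1{40}$.
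\end{proof}

\subsection{Estimating the energy by its dissipation rate}
Integrating the equation for $z$ over $B_r$ and using \eqref{pw}, we see that under \eqref{H}
\begin{equation}\label{zr}
\Big|z_r+\frac M{2\pi r}\Big|\le\frac{\|z_t+vz\|_2}{\sqrt{4\pi}}\le C\sqrt{1+\D}.
\end{equation}
As a consequence, a small disk can hold supercritical mass only when the dissipation is large.

\begin{Lemma}\label{poho}
If \eqref{H} holds, then on $(0,T)$
\begin{align}
\Big|r^2u-\frac\chi{8\pi^2}M(m_c-M)\Big|&\le Cr\sqrt{1+\D}\qquad\text{for }r\le r_0,\label{po}\\
(M-m_c)_+&\le Cr\sqrt{1+\D}\qquad\text{for }r\le R.\label{exc}
\end{align}
\end{Lemma}
\begin{proof}
In $B_{r_0}$ we have $w=0$, so $u_r=uP_r+\chi uz_r$. Multiply by $r^2$ and integrate over $(0,r)$. The left side gives $r^2u-M/\pi$. The first term on the right gives at most $\frac r{2\pi}\sqrt{m\D}$ in modulus. By \eqref{zr} and $M_r=2\pi ru$, the second gives $-\chi M^2/(8\pi^2)$ up to an error $Cr\sqrt{1+\D}$. This proves \eqref{po}. Since $u\ge0$, \eqref{exc} follows for $r\le r_0$. For $r>r_0$ it follows from $M\le m$.
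\end{proof}

We also need a radial form of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}, with a remainder measuring the excess mass.

\begin{Lemma}\label{hls}
For each $m_*>0$,
\[
\io u\ln u\ge\frac2{m_*}\int_0^RM^2\,\frac{dr}r-\frac{4m}{m_*}\int_0^R(M-m_*)_+\frac{dr}r-C(m_*).
\]
\end{Lemma}
\begin{proof}
Let $N:=rM_r=2\pi r^2u$ and $g(s):=2s(1-s/m_*)$. An integration by parts gives
\[
\io u\ln u-\frac2{m_*}\int_0^RM^2\,\frac{dr}r=\int_0^R\big(N\ln N+g(M)\big)\frac{dr}r-m\ln(2\pi R^2).
\]
By convexity, $N\ln N\ge N\ln|g(M)|-|g(M)|$. The integral $\int_0^RN\ln|g(M)|\frac{dr}r=\int_0^m\ln|g(s)|\,ds$ is bounded. Finally, $|g(M)|-g(M)=\frac4{m_*}M(M-m_*)_+$.
\end{proof}

\begin{Lemma}\label{lower}
If \eqref{H} holds, then on $(0,T)$
\begin{gather}
\F\ge\io u\ln u-\frac2{m_c}\int_0^RM^2\,\frac{dr}r-C,\label{l1}\\
-\F\le C+C\int_0^R(M-m_c)_+\frac{dr}r\le C+C\ln(1+\D).\label{l2}
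\end{gather}
\end{Lemma}
\begin{proof}
Completing the square, we find
\[
-\io uz+\frac12\io|\na z|^2=-mz(R,t)+\int_0^R(Mz_r+\pi rz_r^2)\,dr\ge-mz(R,t)-\frac1{4\pi}\int_0^RM^2\,\frac{dr}r .
\]
Since $z(R,t)$ and $w$ are bounded and $\frac\chi{4\pi}=\frac2{m_c}$, this proves \eqref{l1}. Lemma \ref{hls} with $m_*=m_c$ gives the first inequality in \eqref{l2}. For the second, use \eqref{exc} where $r<R/\sqrt{1+\D}$, and $M\le m$ elsewhere.
\end{proof}

\begin{Corollary}\label{life}
For each $\tau>0$ there is $\Lambda>0$ such that \eqref{H} and $\F(0)\le-\Lambda$ imply $T\le\tau$.
\end{Corollary}
\begin{proof}
By Lemmas \ref{energy} and \ref{lower}, $y:=-\F$ satisfies $y'\ge2c_1e^{c_2y}-c_3$ on $(0,T)$, with positive constants $c_i$. If $c_1e^{c_2\Lambda}\ge c_3$, then $y$ increases and $y'\ge c_1e^{c_2y}$. Hence $T\le e^{-c_2\Lambda}/(c_1c_2)$.
\end{proof}

\subsection{Boundedness in the absence of concentration}
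We remove the haptotactic term by the usual substitution $a:=ue^{-\xi w}$ (cf.\ \cite{SW}), and we put $y_p:=\io e^{\xi w}a^p$. Then $u_t=\na\cdot(e^{\xi w}(\na a-\chi a\na\ln v))$. Since $w$ and $w_t$ are bounded, testing with $a^{p-1}$ and using Young's inequality gives
\begin{equation}\label{lp}
y_p'+\io|\na a^{p/2}|^2\le Cp^2\io a^p\big(1+|\na\ln v|^2\big)\qquad\text{for }p\ge2 .
\end{equation}
Under \eqref{H}, the estimates \eqref{rad} and \eqref{zr} show that
\begin{equation}\label{drift}
|\na\ln v|\le\frac M{2\pi r}+C\sqrt{1+\D}.
\end{equation}

\begin{Lemma}\label{L2}
There is $\mu\in(0,m_c/2)$ such that if \eqref{H} holds, $\rho\in(0,R]$ and $M(\rho,t)\le2\mu$ at some $t\in(0,T)$, then at that time
\[
y_2'+cy_2^2\le C(\rho^{-2}+\D)\,y_2 .
\]
\end{Lemma}
\begin{proof}
H\"older's inequality, Hardy's inequality $\|\bar u\|_3\le\frac32\|u\|_3$ and the Gagliardo--Nirenberg inequality yield
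\[
\int_{B_\rho}a^2\frac{M^2}{r^2}\le2\pi\mu\io a^2\bar u\le C\mu\io a^3\le C\mu\|a\|_{W^{1,2}(\Omega)}^2 .
\]
For small $\mu$ this can be absorbed in \eqref{lp}. Outside $B_\rho$ we have $M/r\le m/\rho$. We conclude by \eqref{drift} and Nash's inequality $\|a\|_2^4\le C\|a\|_{W^{1,2}(\Omega)}^2\|a\|_1^2$.
\end{proof}

\begin{Lemma}\label{bdd}
Suppose that \eqref{H} holds with $T=\tm$, and that $M(r_2,t)\le m_*<m_c$ for some $r_2>0$ and all $t<\tm$. Then $\tm=\infty$ and the solution is bounded.
\end{Lemma}
\begin{proof}
Here constants may depend on the solution. We may assume $r_2\le r_0$.

\emph{Step 1: the energy is bounded.} By \eqref{po}, on $(0,r_2)$ we have
\[
r^2u\le C\sqrt{1+\D}\qquad\text{and}\qquad M\le Cr^2u+Cr\sqrt{1+\D}.
\]
The second inequality gives $\int_0^RM\frac{dr}r\le C\sqrt{1+\D}$. On $(r_2,R)$ the function $e^P$ is comparable to $u$, so the norm of $e^{P/2}$ in $W^{1,2}((r_2,R))$ is at most $C\sqrt{1+\D}$. Thus $u\le C(1+\D)r^{-2}$ throughout $\Omega$, and
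\[
\io u\ln u\le C\ln(2+\D)+2\int_0^RM\,\frac{dr}r\le C(1+\D).
\]
Also $\io|\na z|^2\le\io uz+\|z_t\|_2\|z\|_2$ and $\io|\na h|^2\le C\D$. Hence $\F\le C(1+\D)$, and Lemma \ref{energy} shows that $\F$ is bounded from above.

On the other hand, \eqref{l1} and Lemma \ref{hls} give $\F\ge(1-\frac{m_*}{m_c})\io u\ln u-C$. Using Lemma \ref{energy} again, we obtain
\begin{equation}\label{ent}
\io u\ln u\le C,\qquad \int_s^t\D\le C(1+t-s)\qquad\text{for }0\le s<t<\tm .
\end{equation}

\emph{Step 2: $u$ is bounded in $L^8(\Omega)$.} By \eqref{ent} there is $\rho>0$ with $M(\rho,t)\le2\mu$ for all $t$. Lemma \ref{L2} gives $(\ln y_2)'\le C(1+\D)-cy_2$. By \eqref{ent}, $\ln y_2$ can therefore increase by at most a constant on any interval on which $y_2$ is sufficiently large. So $y_2$ is bounded. It follows that $M\le Cr$, and hence $|\na\ln v|\le C\sqrt{1+\D}$. Now \eqref{lp} and Nash's inequality for $a^{p/2}$ give the same differential inequality for $y_4$, and then for $y_8$.

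\emph{Step 3: conclusion.} By Step 2 and \eqref{pw}, $u-vz$ is bounded in $L^8(\Omega)$. Parabolic $L^p$ theory \cite[Ch.~IV]{LSU} bounds $z$ in $W^{2,1}_8$, uniformly on time intervals of length at most one. So $z$ and $\na z$ are bounded.

Thus $v$ solves a divergence-form equation with bounded drift. By \eqref{pw} it is bounded in $L^8(\Omega)$, and it has positive upper and lower bounds away from the origin. The interior local boundedness estimate and Harnack inequality \cite{AS} extend these bounds to all of $\Omega$. Applying $L^p$ theory to $v_t=\Delta v-\na z\cdot\na v-v\Delta z$, we find that $\na v$, and hence $\na\ln v$, is bounded. The Moser--Alikakos iteration \cite{Ali} in \eqref{lp} now bounds $a$. Lemma \ref{loc} gives $\tm=\infty$.
\end{proof}

\begin{Corollary}\label{cconc}
If \eqref{H} holds with $T=\tm<\infty$, then \eqref{conc} holds.
\end{Corollary}
\begin{proof}
If \eqref{conc} fails for some $r$, then the hypothesis of Lemma \ref{bdd} holds for some $r_2\le r$, because $u$ is bounded on compact subintervals of $[0,\tm)$.
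\end{proof}

\subsection{Initial data of low energy. Proof of Theorems \ref{T1} and \ref{T2}}
\begin{proof}[Proof of Theorem \ref{T1} (i) and Theorem \ref{T2}]
In both cases \eqref{H} holds with $r_1=R$ and $T=\tm$. The first statement follows from Lemma \ref{bdd}, and the second from Corollaries \ref{life} and \ref{cconc}.
\end{proof}

For general $m$ we place the surplus mass in an annulus, and show that it cannot reach the center before the core collapses.

\begin{proof}[Proof of Theorem \ref{T1} (ii)]
Write $m=m_0+m_1+m_2$ with positive numbers such that $m_1>m_c$ and $m_0+m_1\le10\pi/\chi$. Let $r_1:=r_0/2$. Choose radial functions $0\le U\in C_0^\infty(B_1)$ and $\varphi\in C_0^\infty(B_{r_0}\setminus\overline{B_{r_1}})$ with $\int U=m_1$ and $\int\varphi^2=m_2$. Choose a smooth $\zeta:[0,R]\to[0,1]$ which equals $1$ on $[0,r_1/2]$ and vanishes on $[r_1,R]$. For $\eta\in(0,r_1/2)$ put $U_\eta:=\eta^{-2}U(\cdot/\eta)$, $M_\eta(r):=\int_{B_r}U_\eta$ and
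\[
u_0:=\frac{m_0}{|\Omega|}+U_\eta+\varphi^2,\qquad z_0(r):=\int_r^R\frac{\zeta(r')M_\eta(r')}{2\pi r'}\,dr',\qquad v_0:=\kappa_\eta e^{z_0},
\]
where $\kappa_\eta\in(0,\kappa)$ is such that $v_0$ has mean $\kappa$. Since $m_1/(2\pi)\le5/\chi\le\delta$, these data satisfy \eqref{init} and \eqref{env}. In what follows, constants are independent of $\eta$.

Initially $h$ is constant. Moreover,
\[
\io u_0\ln u_0\le2m_1\ln\frac1\eta+C,\qquad \io|\na z_0|^2\le\io U_\eta z_0=\int_0^R\frac{\zeta M_\eta^2}{2\pi r}\,dr ,
\]
and the last integral is at least $\frac{m_1^2}{2\pi}\ln\frac1\eta-C$. Hence
\begin{equation}\label{F0}
\F(0)\le-2m_1\Big(\frac{m_1}{m_c}-1\Big)\ln\frac1\eta+C\to-\infty\qquad\text{as }\eta\searrow0 .
\end{equation}

Let $T\le\min\{\tm,T_1\}$ be maximal such that \eqref{H} holds. On the support of $\varphi$ we have $w=0$ and $v_0=\kappa_\eta$. For $t<T$, Lemma \ref{small} shows that $v$ and $1/v$ are bounded there, and that $\na z$ is bounded in $L^2$ there. Testing the second equation with $\varphi^2(v-\kappa_\eta)$ therefore gives $\int_0^t\io\varphi^2|\na\ln v|^2\le Ct$. From the first equation,
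\[
\frac d{dt}\io\varphi^2\ln u=\io(\na\ln u-\chi\na\ln v)\cdot(\varphi^2\na\ln u-2\varphi\na\varphi)\ge-C\io\big(\varphi^2|\na\ln v|^2+|\na\varphi|^2\big).
\]
Since $u_0\ge\varphi^2$ and $s-1\ge\ln s$, it follows that
\[
\int_{\{\varphi\ne0\}}u(\cdot,t)-m_2\ge\int_{\{\varphi\ne0\}}\varphi^2\ln\frac{u(\cdot,t)}{\varphi^2}\ge-C_2t .
\]
Thus $M(r_1,t)\le10\pi/\chi+C_2t$ for $t<T$.

We may assume that $\tau<T_1$ and $C_2\tau\le\pi/\chi$. By \eqref{F0} and Corollary \ref{life}, $T\le\tau$ if $\eta$ is small. Then $T<T_1$ and $M(r_1,\cdot)\le11\pi/\chi$ on $(0,T)$, so maximality forces $T=\tm$. Corollary \ref{cconc} completes the proof.
\end{proof}

\subsection{A lower bound for $v$. Proof of Theorem \ref{T3}}
The estimate \eqref{pw} does not prevent $v$ from approaching zero at the origin. For slightly supercritical mass, the dissipation is small enough to rule this out.

\begin{Lemma}\label{vlow}
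There is $\eps\in(0,\frac12)$ such that if $m=(1+\eps)m_c$ and $\tm\le\min\{\frac12,\frac{R^2}{16}\}$, then
\[
\inf_{\Omega\times(0,\tm)}v>0\qquad\text{and}\qquad\limsup_{t\nearrow\tm}v(0,t)=\infty .
\]
\end{Lemma}
\begin{proof}
Condition \eqref{H} holds with $r_1=R$ and $T=\tm$. The constants $c$, $C$ and $\mu$ are independent of $\eps$ and of the solution. Constants $C'$ may depend on both, but not on $r$ or $t$.

\emph{Step 1: growth of the dissipation.} Let $Y(t):=\int_0^t(1+\D)$. By Lemma \ref{energy} and \eqref{l2},
\begin{equation}\label{Y}
Y(t)\le C'+C\int_0^R(M(r,t)-m_c)_+\frac{dr}r .
\end{equation}
Since $(M-m_c)_+\le\eps m_c$, \eqref{exc} gives $Y\le C'+C\eps\ln Y'$. That is, $e^{-Y/(C\eps)}Y'\ge1/C'$. Integration over $(t,\tm)$ yields $Y(t)\le C'+C\eps\ln\frac1{\tm-t}$.

Fix $t\in(\frac12\tm,\tm)$ and put $d(s):=\sqrt{1+\D(t-s)}$. Then $\int_\sigma^td^2\le C'+C\eps\ln\frac1\sigma$ for $\sigma\in(0,t)$. The Cauchy--Schwarz inequality, applied on dyadic intervals for the first estimate, gives
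\begin{equation}\label{d}
\int_0^\sigma d(s)\,ds\le C'\sqrt{\sigma\ln\tfrac1\sigma},\qquad\int_\sigma^t\frac{d(s)}{\sqrt s}\,ds\le C'+C\sqrt\eps\,\ln\frac1\sigma .
\end{equation}
By \eqref{rad}, the flux of $u$ in \eqref{Ph} has $L^1$ norm at most $C\sqrt\D$. Testing with a cut-off function shows that
\begin{equation}\label{tr}
M(\rho,t_1)\le M(2\rho,t_2)+\frac C\rho\Big|\int_{t_1}^{t_2}\sqrt\D\,\Big|\qquad\text{for }\rho\le\tfrac R2\text{ and }t_1,t_2<\tm .
\end{equation}
Taking $\rho=\sqrt s$ and using Fubini's theorem and \eqref{d}, we obtain
\begin{equation}\label{back}
\int_\sigma^tM(2\sqrt s,t-s)\frac{ds}s\ge\int_\sigma^tM(\sqrt s,t)\frac{ds}s-C\sqrt\eps\,\ln\frac1\sigma-C' .
\end{equation}

\emph{Step 2: regularity below the concentration scale.} Let $\lambda=\lambda(t)$ be the largest number in $(0,\lambda_0]$ with $M(\lambda,t)\le\mu$. By \eqref{d} and \eqref{tr}, we can fix $\lambda_0<\min\{\frac12\tm,R\}$, independent of $t$, so small that $M(\lambda/2,\cdot)\le2\mu$ on $(t-\lambda^3,t)$. On this interval Lemma \ref{L2} gives
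\[
(1/y_2)'\ge c-C(\lambda^{-2}+\D)/y_2 .
\]
By \eqref{Y} we have $Y(t)\le C'+C\eps\ln\frac1\lambda$. Hence $y_2\le C'\lambda^{-3-C\eps}\le C'\lambda^{-4}$ on $(t-\frac12\lambda^3,t)$, provided that $\eps$ is small. The Duhamel formula for $z$, with \eqref{gauss} and \eqref{pw}, now gives
\begin{equation}\label{z4}
\|\na z\|_4\le C'\lambda^{-2}\qquad\text{on }(t-\tfrac14\lambda^3,t).
\end{equation}

\emph{Step 3: the lower bound.} Let $f:=-(2+rk_r)z_r/r$. By \eqref{k},
\[
k(r,t)\ge-\|k_0\|_\infty+\int_0^t\big(e^{s\Delta_4}f(t-s)\big)(r)\,ds .
\]
For $r^2\ge t$, \eqref{pw} already bounds $v$ from below. So let $r^2<t$, and put $\sigma:=\max\{r^2,\lambda^8\}$.

The integral over $(0,\sigma)$ is at most $C'$ in modulus. If $\sigma=r^2$, this follows from Lemma \ref{heat4} and \eqref{sm}. If $\sigma=\lambda^8$, we use the bound \eqref{maj} with $\min\{r',\sqrt s\}^3\le(r')^{5/4}s^{7/8}$ and H\"older's inequality. This gives $|e^{s\Delta_4}f|\le Cs^{-3/4}\|\na z\|_4$, and \eqref{z4} applies.

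For $s\in(\sigma,t)$, \eqref{sm} and \eqref{zr} give
\[
f(r',t-s)\ge\frac{M(r',t-s)}{2\pi(r')^2}-\frac{Cd(s)}{r'} .
\]
Since $4\sqrt s\le R$, domain monotonicity and scaling show that the Dirichlet kernel is at least $cs^{-2}$ for $|x|,|y|\le3\sqrt s$. Together with its Gaussian upper bound, this yields
\[
\big(e^{s\Delta_4}f(t-s)\big)(r)\ge\frac{c\,M(2\sqrt s,t-s)}s-\frac{Cd(s)}{\sqrt s}.
\]
By \eqref{d} and \eqref{back}, therefore,
\[
k(r,t)\ge c\int_\sigma^tM(\sqrt s,t)\frac{ds}s-C\sqrt\eps\,\ln\frac1\sigma-C' .
\]
The last integral is at least $\frac\mu4\ln\frac1\sigma-C'$. Indeed, if $\lambda=\lambda_0$, then $\ln\frac1\sigma\le C'$. If $\lambda<\lambda_0$, then $M(\sqrt s,t)\ge\mu$ for $s\ge\sigma^{1/4}$, because $\sigma^{1/4}\ge\lambda^2$.

Choosing $\eps$ with $C\sqrt\eps\le c\mu/8$, we obtain $k(r,t)\ge\frac{c\mu}8\ln\frac1\sigma-C'$. By \eqref{k} and \eqref{sm}, $v$ has a positive lower bound for $t>\frac12\tm$. For earlier times this follows from continuity. Finally, \eqref{conc} implies $\liminf_{t\nearrow\tm}\lambda(t)=0$, so $v(0,\cdot)$ is unbounded.
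\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $\kappa$, $\chi$ and $w_0$ as in Theorem \ref{T1}. Part (ii) of that theorem provides a solution of \eqref{0}, \eqref{choice} to which Lemma \ref{vlow} applies. Let $v_*>0$ be the infimum of $v$. Choose a positive $S\in C^\infty([0,\infty))$ with $S(s)=\chi/s$ for $s\ge v_*/2$. The same functions solve \eqref{0} with this $S$, and $u$ and $v$ are unbounded by \eqref{conc} and Lemma \ref{vlow}.
\end{proof}

\section{Discussion and outlook}
An intermediate population does not by itself prevent chemotactic collapse. The threshold $8\pi/\chi$ is the same as for tumor cells responding directly to VEGF with constant sensitivity $\chi$, although the ECs diffuse no faster than the other components. Extending our solutions constantly in further variables also gives blow-up in cylinders $B_R\times\Omega'$ of any higher dimension.

Several restrictions remain. The lower bound on $\chi$ is not explicit. Some lower bound is plausible: outside a collapsed core one formally has $v\sim r^{-4/\chi}$, which is integrable only if $\chi>2$. We have proved subcritical boundedness only for radial data satisfying \eqref{init} and \eqref{env}, and radial symmetry is essential in \eqref{rad}.

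Our energy inequality also needs $S(v)=\chi/v$ on the range of the solution. It therefore does not decide whether linear production can cause blow-up for constant $S$, or for the sensitivities of order $v^{-3}$ obtained from the upscaling in \cite{SW}.

\end{document}
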